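\documentclass[pra,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Vortex Spiraling in a Trapped Condensate with Dissipation: Exact and Asymptotic Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a singly charged vortex near the center of a two-dimensional condensate in a harmonic trap of frequency $\Omega$, using the dissipative Gross-Pitaevskii equation. For every chemical potential $\mu$ at which the vortex exists, we prove that it is spectrally stable without dissipation, and that any dissipation $\gamma>0$ destabilizes exactly one mode. The eigenfrequency of this mode lies strictly inside a semicircle, so the motion is never overdamped. In the Thomas-Fermi limit we prove a parameter-free dispersion relation that gives this eigenfrequency with relative error $O((\Omega/\mu)^{2/3})$, uniformly in $\gamma$. It yields a closed expression, $A\approx8.90$, for the previously fitted constant in the precession frequency $(\Omega^2/2\mu)\ln(A\mu/\Omega)$. It also shows that the friction coefficient at weak damping is $\gamma[\ln(A\mu/\Omega)-1/2]$.
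\end{abstract}

\maketitle

\section{Introduction}

The precession of a vortex around the center of a trapped Bose-Einstein condensate (BEC) is one of the basic examples of superfluid dynamics \cite{fetter}, and it can be followed in real time in experiments \cite{freilich}. In the excitation spectrum it appears as a mode of negative energy, the anomalous mode. Such a mode could cause an instability by colliding with a mode of positive energy. Perturbation theory covers weak interactions \cite{linn,kkc}, and computations have consistently found the singly charged vortex to be stable \cite{gg,kp}. The closest mathematical study, by Koll\'ar and Pego \cite{kp}, decides the question by a numerical evaluation of the Evans function. We know of no proof for arbitrary interaction strength.

At finite temperature, friction with the thermal cloud becomes important \cite{moon,mehdi}. A standard phenomenological description is the dissipative Gross-Pitaevskii equation (DGPE), in which negative energy modes become unstable \cite{kks,jpb}. For this model, Yan {\it et al.} \cite{yan} used an energy balance to obtain equations of motion for a vortex near the trap center. Their complex eigenfrequency is
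\begin{equation}
\omega\approx\frac{\omega_{\rm pr}}{1-i\gamma s},
\label{yan}
\end{equation}
where $\omega_{\rm pr}$ is the precession frequency and $s$ is evaluated from a Pad\'e profile. They used the same two coefficients to model vortex dipoles. They also observed numerically that a single vortex spirals for every $\gamma$, whereas a dark soliton becomes overdamped.

Analytical control of these coefficients has remained limited. Matched asymptotics gives the large logarithm in the precession frequency \cite{rp,sf,kwcfx} and has been extended to many vortices with dissipation \cite{xkk}. Quantitative work relies on $\omega_{\rm pr}=(\Omega^2/2\mu)\ln(A\mu/\Omega)$ with the fitted value $A\approx8.88$ \cite{middel,yan,kwcfx}. Rigorous laws of motion are known for homogeneous backgrounds \cite{kmms,miot}, recently with higher-order corrections when $\gamma=0$ \cite{djm}. For backgrounds that vary by an amount of order one, the rigorous laws known to us \cite{st,js} retain only the leading logarithm.

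In Sec.~II we establish the structure of the spectrum for all $\mu$ and $\gamma$. This proves both stability at $\gamma=0$ and the spiraling observed in Ref.~\cite{yan}. In Sec.~III we replace Eq.~(\ref{yan}) by a dispersion relation that is correct to all orders in $1/\ln(\mu/\Omega)$, and we extract $A$ and $s$ from it. Its proof occupies Appendices~\ref{appA} and \ref{appB}. Section~IV summarizes the results and their limitations.

\section{The Central Vortex of the Dissipative Gross-Pitaevskii Equation}

The model of Ref.~\cite{yan} is
\begin{equation}
(i-\gamma)u_t=-\tfrac12\Delta u+\tfrac12\Omega^2|{\bf x}|^2u+|u|^2u-\mu u .
\end{equation}
We measure lengths in units of $R_{\rm TF}=\sqrt{2\mu}/\Omega$, and set $u=\sqrt\mu\,U$ and $\tau=t/(2R_{\rm TF}^2)$. Then
\begin{equation}
(i-\gamma)U_\tau=-\Delta U+\eps^{-2}(|U|^2-\rho)U,\qquad
\rho=1-r^2,\qquad \eps=\frac{\Omega}{2\mu}.
\end{equation}
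A frequency $\omega$ becomes $\lambda=4\mu\omega/\Omega^2$. In particular, $\Omega$ becomes $\lambda_K=2/\eps$. We write $\av{F}=\int_0^\infty F\,r\,dr$, $\|F\|^2=\av{|F|^2}$, and
\[
h_k=-\partial_r^2-\frac1r\partial_r+\frac{k^2}{r^2}+\frac{f^2-\rho}{\eps^2}.
\]

The vortex is $U=f(r)e^{i\theta}$, with $f>0$ and $h_1f=0$. We use the following standard facts (see Refs.~\cite{seiringer,kp}). The profile exists precisely when $\mu>2\Omega$, i.e., $\eps<1/4$. It is the unique nonnegative minimizer of
\begin{equation}
{\cal E}(f)=\av{f'^2+\frac{f^2}{r^2}+\frac{(f^2-\rho_+)^2}{2\eps^2}+\frac{\rho_-f^2}{\eps^2}},
\label{energy}
\end{equation}
where $\rho_\pm=\max(\pm\rho,0)$. The ratio $f/r$ is smooth, even and positive, and $f$ has Gaussian decay. The maximum principle gives $f<1$. By uniqueness and compactness, $f$ is continuous in $\eps\in(0,1/4]$ in the supremum norm, with $f=0$ at $\eps=1/4$.

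Linearizing with $U=e^{i\theta}[f+a\,e^{i(m\theta-\lambda\tau)}+b^*e^{-i(m\theta-\lambda^*\tau)}]$ gives, for $\psi=(a,b)$,
\begin{equation}
L_m\psi=\lambda(\sigma+i\gamma)\psi,\qquad
L_m=\begin{pmatrix}h_{m+1}&0\\0&h_{m-1}\end{pmatrix}
+\frac{f^2}{\eps^2}\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\label{bdg}
\end{equation}
Each $L_m$ is self-adjoint with compact resolvent. Instability means $\im\lambda>0$. The pairs $(m,\lambda)$ and $(-m,-\lambda^*)$ describe the same perturbation, so we take $m\ge0$. With $N(\psi)=\av{|a|^2-|b|^2}$, every mode obeys
\begin{equation}
\av{\psi^*\cdot L_m\psi}=\lambda\left[N(\psi)+i\gamma\|\psi\|^2\right].
\label{balance}
\end{equation}

Since $f>0$, we have $h_1\ge0$. Hence $L_m>0$ for $m\ge2$, and $L_0\ge0$ with only the phase mode $(f,-f)$ in its kernel \cite{gg,kp}. By Eq.~(\ref{balance}), the nonzero eigenfrequencies of these sectors are real for $\gamma=0$ and damped for $\gamma>0$. It remains to study $L\equiv L_1$, whose quadratic form we denote by $Q$.

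We will often use the density and phase components $p=(a+b)/\sqrt2$ and $q=(a-b)/\sqrt2$, written in square brackets. With $H=h_1+r^{-2}$ and $H_p=H+2f^2/\eps^2$,
\begin{equation}
L[p,q]=\left[H_pp+\frac{2q}{r^2},\;Hq+\frac{2p}{r^2}\right],\qquad
\sigma[p,q]=[q,p],\qquad
H(f\phi)=-\frac{(rf^2\phi')'}{rf}+\frac{f\phi}{r^2}.
\label{pq}
\end{equation}

\subsection{Positivity from the Kohn Mode}

Equation~(\ref{pq}) and the derivative of $h_1f=0$ give
\begin{equation}
H(f/r)=\frac{2f'}{r^2},\qquad H(rf)=-2f',\qquad
H_pf'=\frac{2f}{r^3}-\frac{2rf}{\eps^2}.
\label{ident}
\end{equation}
These identities reproduce the known center-of-mass (Kohn) modes \cite{fr},
\begin{equation}
\psi_\pm=\left[-f',\;\frac fr\pm\frac{rf}{\eps}\right],\qquad
L\psi_\pm=\pm\lambda_K\sigma\psi_\pm .
\end{equation}

The key observation is that $\psi_+=(a_+,b_+)$ has no nodes. Let $v=f'/f$. Then $\sqrt2a_+=fY_a$ and $\sqrt2b_+=-fY_b$, where $Y_a=1/r+r/\eps-v$ and $Y_b=1/r+r/\eps+v$. The profile equation $v'+v^2+v/r-r^{-2}=\eps^{-2}(f^2-\rho)$ becomes
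\begin{align}
Y_a'&=Y_a^2-\Big(\frac3r+\frac{2r}\eps\Big)Y_a+\frac4\eps+\frac{1-f^2}{\eps^2},\\
Y_b'&=-Y_b^2+\Big(\frac1r+\frac{2r}\eps\Big)Y_b-\frac{1-f^2}{\eps^2}.
\end{align}
Both functions are positive near the origin, because $v=1/r-r/(4\eps^2)+O(r^3)$. At a first zero of $Y_a$ we would have $Y_a'>0$, which is impossible. If $Y_b$ had a zero, it would be negative from there on and satisfy $Y_b'<-Y_b^2$. It would then diverge at a finite radius, contradicting $f>0$. Thus $a_+>0>b_+$ for all $r>0$, and $|v|<1/r+r/\eps$.

Now write an arbitrary $\psi$ as $(a_+X,b_+Y)$. Integration by parts gives
\begin{equation}
Q(\psi)-\lambda_KN(\psi)\ge
\av{a_+^2|X'|^2+b_+^2|Y'|^2+\eps^{-2}f^2a_+|b_+|\,|X-Y|^2}.
\label{kohn}
\end{equation}
This is an equality for smooth $\psi$ compactly supported in $(0,\infty)$. It extends to the form domain by density and Fatou's lemma. Therefore $L-\lambda_K\sigma\ge0$, with kernel spanned by $\psi_+$.

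\subsection{Counting the Negative Energy Modes}

We first show that $\psi_-$ spans the kernel of $L+\lambda_K\sigma$. A solution regular at the origin has $a=\alpha r^2+\dots$, and is determined by $\alpha$ and $b(0)$. A two-dimensional kernel would therefore contain a real solution with $\alpha=1$ and $b(0)=0$. For this solution $b=O(r^6)$, so $p/f$ and $q/f$ are positive and increasing near the origin. They satisfy
\begin{align*}
\big(rf^2(q/f)'\big)'&=rf\left[r^{-2}q+(2r^{-2}+\lambda_K)p\right],\\
\big(rf^2(p/f)'\big)'&=rf\left[(r^{-2}+2\eps^{-2}f^2)p+(2r^{-2}+\lambda_K)q\right].
\end{align*}
Hence both remain positive, and $rf^2(q/f)'$ is positive and increasing. It follows that $q'-vq\ge c/r$ for $r\ge1$, with $c>0$. This is impossible, since $q'$ and $rq$ are square integrable and $|v|<1/r+r/\eps$.

The kernel of $L+\lambda_K\sigma$ is thus one-dimensional for all $\eps<1/4$. At $\eps=1/4$ the operator consists of two harmonic oscillators, with eigenvalues $\lambda_K(2n+2)$ and $\lambda_K(2n-2)$, $n\ge0$. It then has one negative eigenvalue and again a one-dimensional kernel. The eigenvalues are continuous in $\eps$, so $L+\lambda_K\sigma$ has exactly one negative eigenvalue for every $\eps$.

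On the orthogonal complement of the corresponding eigenvector, both forms $Q\pm\lambda_KN$ are nonnegative, and they have no common null vector. Taking convex combinations, we conclude that
\begin{equation}
\text{the second eigenvalue of }L-t\sigma\text{ is positive for }|t|<\lambda_K .
\label{second}
\end{equation}

Next we show that $Q$ takes a negative value. Let $\psi_T=[-f',f/r]$ and $\zeta=[(f')_-,0]$, where $(f')_\pm=\max(\pm f',0)$. By Eq.~(\ref{ident}), $L\psi_T=[2rf/\eps^2,0]$. Moreover, $Q(\zeta)=-\av{(f')_-H_pf'}$. Expanding the square gives
\begin{equation}
Q(\psi_T-\zeta)=-2\av{\eps^{-2}rf\,(f')_++r^{-3}f\,(f')_-}<0 .
\end{equation}
Together with Eq.~(\ref{second}), this shows that $L$ is invertible and has exactly one negative eigenvalue.

Finally, let $e(t)$ be the lowest eigenvalue of $L-t\sigma$. It is concave in $t$, with $e(0)<0$ and $e(\lambda_K)=0$. Since $N(\psi_+)=\lambda_K\av{f^2}>0$, we have $e'(\lambda_K)<0$. Thus $e$ has exactly one other zero, $\lambda_a\in(0,\lambda_K)$, and
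\begin{equation}
Q(\psi)\ge\lambda_aN(\psi)\quad\text{for all }\psi .
\label{la}
\end{equation}
The mode at $\lambda_a$ has $N<0$, because $e>0$ on $(\lambda_a,\lambda_K)$. Its energy $Q=\lambda_aN$ is therefore negative, and it is the anomalous mode. By Eq.~(\ref{second}), it is the only mode in $(-\lambda_K,\lambda_K)$ at $\gamma=0$.

A nonreal eigenfrequency at $\gamma=0$ would have $Q=N=0$ by Eq.~(\ref{balance}). Equation~(\ref{kohn}) would then force $\psi\propto\psi_+$, which is a contradiction.

\subsection{The Effect of Dissipation}

Let $\gamma>0$, and consider the compact operators $L^{-1}(t\sigma+i\gamma)$ for $0\le t\le1$. Any nonzero eigenvalue equals $(tN+i\gamma\|\psi\|^2)/Q$, evaluated on its eigenvector. Its imaginary part is either positive or at most $-\gamma/|e(0)|$. Because of this gap, the total algebraic multiplicity in the lower half-plane does not depend on $t$. At $t=0$ it equals one. At $t=1$ the nonzero eigenvalues are the numbers $1/\lambda$, so there is exactly one unstable mode.

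This mode has $Q<0$, and hence $N<0$ by Eq.~(\ref{la}). Equation~(\ref{balance}) now reads
\begin{equation}
\lambda=\frac{w}{1-i\gamma s},\qquad w=\frac{Q(\psi)}{N(\psi)},\qquad s=\frac{\|\psi\|^2}{|N(\psi)|}.
\label{ws}
\end{equation}
Neither component of $\psi$ can vanish identically, since $f^2$ couples them. Therefore $s>1$. Equation~(\ref{la}) gives $0<w\le\lambda_a$. Equality would imply $\lambda_a\sigma\psi=\lambda(\sigma+i\gamma)\psi$, which cannot hold in both components. Thus $\re(1/\lambda)>1/\lambda_a$. Returning to the original units, we have proved the following.

\begin{theorem}
Let $\mu>2\Omega$.

(i) For $\gamma=0$, all eigenfrequencies of the vortex are real. The sector $m=1$ has exactly one eigenfrequency in $(-\Omega,\Omega)$, the anomalous frequency $\omega_a$, and $\omega_a>0$.

(ii) For every $\gamma>0$, there is exactly one unstable eigenfrequency $\omega=\omega_r+i\omega_i$ with $m\ge0$. It is simple, belongs to $m=1$, and satisfies
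\begin{equation}
\left|\omega-\frac{\omega_a}{2}\right|<\frac{\omega_a}{2},\qquad
\frac{\omega_i}{\omega_r}=\gamma s>\gamma .
\label{semi}
\end{equation}
\end{theorem}

The unstable perturbation, including the displacement of the core, rotates at the rate $\omega_r>0$ while it grows. The motion is therefore a spiral for all parameters, and its growth rate is always below $\omega_a/2$. With constant coefficients and $\omega_{\rm pr}=\omega_a$, Eq.~(\ref{yan}) traces the boundary of the disk in Eq.~(\ref{semi}), so it is not exact for any $\gamma>0$. The exact $s$ depends only on $\mu/\Omega$ and $\gamma$. The bound $s>1$ excludes the value $0.5864$ given in Ref.~\cite{yan} at the linear limit.

Two of the above steps adapt earlier ideas. Equation~(\ref{kohn}) follows the stability proofs for the untrapped vortex, which factor out the translation mode \cite{mironescu,dfk}. The trap destroys that zero mode, and here the Kohn mode takes its place in the frame rotating at frequency $\Omega$. The link between negative energy directions and dissipative instabilities is that of Ref.~\cite{kks}.

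\section{Thomas-Fermi Results}

\subsection{The Dispersion Relation}

We now let $\eps\to0$ and put $\Lambda=\ln(1/\eps)$. All constants implied by $O(\cdot)$ and $\lesssim$ are independent of $\eps$ and $\gamma$.

The core is described by the solution of $S''+S'/x-S/x^2+(1-S^2)S=0$ with $S(0)=0$ and $S(\infty)=1$. It is smooth and odd, $S'>0$ on $[0,\infty)$, and it has the differentiable expansion $S=1-1/(2x^2)+O(x^{-4})$ at infinity \cite{herve}. Its energy defines the classical constant
\begin{equation}
c_0=\lim_{X\to\infty}\left\{\int_0^X\Big[S'^2+\frac{S^2}{x^2}+\frac{(1-S^2)^2}{2}\Big]x\,dx-\ln X\right\},
\label{c0}
\end{equation}
whose published value is $e^{c_0}\approx1.464$ \cite{ps}.

Away from the core, dissipation makes the phase diffuse. The corresponding radial problem, with $\kappa=i\gamma\lambda$, is
\begin{equation}
-\frac{(r\rho\,\varphi')'}{r\rho}+\frac{\varphi}{r^2}=\kappa\varphi,\qquad 0<r<1 .
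\label{outer}
\end{equation}
Up to a factor, there is one solution bounded at $r=1$. If it is also regular at the origin, multiplication by $r\rho\varphi^*$ and integration show that $\kappa\ge1$. For $\re\kappa<1$ we may therefore normalize it as $\varphi_\kappa=G/r$, with the Frobenius expansion
\begin{equation}
G=1-\Big(1+\frac\kappa2\Big)r^2\ln r+d(\kappa)\,r^2+O(r^4|\ln r|)\qquad(r\to0).
\label{frob}
\end{equation}
This defines an analytic function $d(\kappa)$ that contains no physical parameter. We also define
\begin{equation}
\Phi(\kappa)=(2+\kappa)(\Lambda+c_0-1)+1+2d(\kappa),\qquad
J(\kappa)=\int_0^1\left(\rho|G|^2-1\right)\frac{dr}{r}.
\end{equation}

\begin{theorem}
Let $\lambda$ be the unstable eigenfrequency if $\gamma>0$, and $\lambda=\lambda_a$ if $\gamma=0$. Put $\kappa=i\gamma\lambda$, and define $s$ by Eq.~(\ref{ws}). As $\eps\to0$, uniformly in $\gamma\ge0$, we have $|\lambda|\lesssim\Lambda$, $|\kappa|\lesssim1$, and
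\begin{align}
\lambda&=\Phi(i\gamma\lambda)+O(\eps^{2/3}\Lambda),\label{disp}\\
s&=\Lambda+c_0-\tfrac12+J(\kappa)+O(\eps^{1/3}\Lambda).\label{sres}
\end{align}
\end{theorem}

The proof is given in the Appendices. To see that Eq.~(\ref{disp}) determines $\lambda$, let $\Lambda'=\Lambda+c_0-1$. For $\gamma>0$, the equation $\lambda=\Phi(i\gamma\lambda)$ is equivalent to
\[
\kappa=\frac{2i\gamma\Lambda'}{1-i\gamma\Lambda'}+\frac{i\gamma}{1-i\gamma\Lambda'}\,[1+2d(\kappa)] .
\]
The first term lies on the circle $|\kappa+1|=1$, and the prefactor of the second is at most $1/\Lambda'$ in modulus. For small $\eps$ the right-hand side is thus a contraction of the disk $|\kappa+1|\le3/2$, with a unique fixed point $i\gamma\lambda_*$. By Eq.~(\ref{disp}), the true $\kappa$ lies in the same disk. Subtracting the two equations gives $|\lambda-\lambda_*|\lesssim\eps^{2/3}\Lambda/|1-i\gamma\Lambda'|$, that is,
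\begin{equation}
\lambda=\lambda_*\left[1+O(\eps^{2/3})\right].
\end{equation}

\subsection{Precession Frequency and Friction Coefficient}

In the variable $y=1-r^2$, Eq.~(\ref{outer}) becomes
\begin{equation}
(yG_y)_y+\frac{2+\kappa y}{4(1-y)}\,G=0 .
\label{heun}
\end{equation}
At $\kappa=0$ its bounded solution is proportional to ${}_2F_1(\alpha,-\alpha;1;y)$ with $\alpha=1/\sqrt2$. The logarithmic connection formula (Ref.~\cite{as}, Eq.~15.3.11) gives, with $\Psi$ the digamma function,
\[
G=1-\frac{r^2}{2}\left[\ln r^2+\Psi(1+\alpha)+\Psi(1-\alpha)-\Psi(1)-\Psi(2)\right]+\dots
\]
Using the partial fraction series of $\Psi$, we find
\begin{equation}
d(0)=\frac12+\Sigma,\qquad \Sigma=\sum_{n=1}^\infty\frac1{n(2n^2-1)}\approx1.1114 .
\end{equation}
At $\kappa=0$, Eq.~(\ref{heun}) also implies
\[
\frac{d}{dy}\left[(1-y)y^2G_y^2+y^2GG_y\right]=-\frac{yG^2}{2(1-y)} .
\]
Integrating from $y=0$ to $y=1-t^2$ gives $\int_t^1\rho G^2dr/r=-\ln t-\frac12+d(0)+o(1)$ as $t\to0$. Hence $J(0)=\Sigma$. Green's identity for $\varphi_\kappa$ and $\partial_\kappa\varphi_\kappa$ evaluates the same integral as $-\ln t-\frac12+2d'(0)+o(1)$. Hence $2d'(0)=d(0)$.

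Both coefficients of Eq.~(\ref{yan}) are thus governed by a single constant. We have $\Phi(0)=2{\cal L}$ and $\Phi'(0)={\cal L}-\frac12$, where
\begin{equation}
{\cal L}=\ln\frac{A\mu}{\Omega},\qquad
A=2\exp\Big[c_0+\sum_{n=1}^\infty\frac1{n(2n^2-1)}\Big]\approx8.90 .
\label{A}
\end{equation}
Since $|\kappa|\lesssim\min(\gamma\Lambda,1)$, expanding Eqs.~(\ref{disp}) and (\ref{sres}) about $\kappa=0$ gives
\begin{align}
\omega&=\frac{\Omega^2}{2\mu}\,\frac{\cal L}{1-i\gamma({\cal L}-\frac12)}
\left[1+O\big(\eps^{2/3}+\min(\gamma^2\Lambda,\Lambda^{-1})\big)\right],
\label{simple}\\
s&={\cal L}-\tfrac12+O\big(\eps^{1/3}\Lambda+\min(\gamma\Lambda,1)\big).
\label{ssimple}
\end{align}
For $\gamma\Lambda\ll1$, the regime of cold atom experiments, the growth rate is therefore $\omega_i\simeq\gamma(\Omega^2/2\mu)\,{\cal L}({\cal L}-\frac12)$.

Equation~(\ref{A}) agrees to about $0.2\%$ with the value $8.88$ fitted in Ref.~\cite{middel}, which is an independent check of the calculation. At $\mu/\Omega=8$, the largest ratio for which Ref.~\cite{yan} lists $s$, we get ${\cal L}-\frac12\approx3.77$, compared with the Pad\'e estimate $3.59$.

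The division into a core and an outer phase field comes from formal vortex asymptotics \cite{rp,sf}. In a homogeneous medium, phase diffusion is known to make the mobility depend on the velocity \cite{pr}. In the trap its counterpart is the nonlinear part of $d(\kappa)$, which Eq.~(\ref{disp}) retains and a constant friction coefficient omits.

\section{Conclusions and Future Challenges}

We have shown that the central vortex is spectrally stable at $\gamma=0$ for every chemical potential, and that dissipation always produces a single, spiraling instability. In the Thomas-Fermi limit we obtained its eigenfrequency with an algebraically small error and no fitted constant. Within the DGPE, the measured pitch $\omega_i/\omega_r$ of a weakly damped spiral determines $\gamma$ through Eq.~(\ref{ssimple}).

These results concern the linearized motion near the trap center, as does Eq.~(\ref{yan}). They do not establish nonlinear stability at $\gamma=0$, and we have not evaluated the constants in the error terms. They supply the two single-vortex coefficients of the dipole model of Ref.~\cite{yan}, but they do not justify that model or its fitted interaction strength. A natural next step is to extend the Appendices to two cores sharing one diffusing phase field.

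\appendix

\section{Estimates in the Thomas-Fermi limit}
\label{appA}

Throughout the Appendices $\eps$ is small, and
\[
x=r/\eps,\qquad S_\eps(r)=S(x),\qquad r_\eps=r+\eps,\qquad \delta=\eps^{1/3}.
\]
We also write $\nu=(\sqrt\rho)'/\sqrt\rho=-r/\rho$ and $W=\Delta\sqrt\rho/\sqrt\rho$. The smooth cutoff $\chi_1$ vanishes for $r\le1/4$ and equals one for $r\ge1/2$.

\subsection{The vortex profile}

The trial function $S_\eps\min(\sqrt{\rho_+},\rho_+/\delta)$ in Eq.~(\ref{energy}) gives ${\cal E}(f)\lesssim\Lambda$. Consequently
\begin{equation}
\|f^2-\rho_+\|+\av{|f^2-\rho_+|}\lesssim\eps\Lambda^{1/2},\qquad
\sup_{[1/2,1]}|f^2-\rho|\lesssim(\eps\Lambda)^{1/2}.
\label{global}
\end{equation}
For the $L^1$ bound we used the Cauchy-Schwarz inequality on $r<2$ and the last term of ${\cal E}$ on $r>2$. The supremum bound follows from the one-dimensional inequality $\|u\|_\infty^2\lesssim\|u\|_{L^2}\|u\|_{H^1}$.

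In the interior we divide by the background, as in Ref.~\cite{lm}, and set $g=f/\sqrt\rho$. We claim that on $[0,1/2]$
\begin{equation}
|g-S_\eps|\lesssim\eps^2S_\eps,\qquad |g'-S_\eps'|\lesssim\eps,\qquad |g''-S_\eps''|\lesssim1 .
\label{local}
\end{equation}
Let $F=\sqrt\rho\,S_\eps$, $k=f/F$ and ${\cal D}k=(rF^2k')'/(rF^2)$. On $[0,3/4]$,
\begin{equation}
{\cal D}k=\left[\eps^{-2}F^2(k^2-1)+E\right]k,\qquad
E=x^2(1-S^2)-2\nu\frac{S_\eps'}{S_\eps}-W=O(1).
\label{keq}
\end{equation}
Consider the barrier
\[
\beta=C_1\eps^2\left[C_2+(1+x^2)^{-1}\right]+\delta\exp\left[(r^2-9/16)/\sqrt\eps\right].
\]
The function $-{\cal D}[\eps^2(1+x^2)^{-1}]$ is bounded, equals $8$ at the origin, and exceeds $1$ on a fixed interval $x\le x_0$. For $x\ge x_0$ we have $F\gtrsim1$. Applying ${\cal D}$ to the exponential term multiplies it by $O(1/\eps)$. The result is exponentially small for $r\le1/2$, and for $r\ge1/2$ the factor is negligible against $\eps^{-2}F^2$. Choosing first $C_2$ and then $C_1$ large, we obtain
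\begin{equation}
-{\cal D}\beta+\tfrac12\eps^{-2}F^2\beta>2\sup|E|,\qquad 0<\beta<\tfrac12 .
\label{barrier}
\end{equation}

By Eq.~(\ref{global}), $|k-1|<\beta$ at $r=3/4$. Suppose that $k/(1+\beta)$ had a maximum greater than one. At that point, which may be the origin,
\[
\frac{{\cal D}k}{k}\le\frac{{\cal D}\beta}{1+\beta}<\eps^{-2}F^2\left[(1+\beta)^2-1\right]+E\le\frac{{\cal D}k}{k},
\]
a contradiction. A minimum of $k/(1-\beta)$ below one is excluded in the same way. Hence $|k-1|\le\beta\lesssim\eps^2$ on $[0,2/3]$.

On this interval Eq.~(\ref{keq}) gives ${\cal D}k=O(1)$. Integration gives $k'=O(r)$, and then $k''=O(1)$. Interpolating between $k-1$ and $k''$ gives $k'=O(\eps)$. Since $g=kS_\eps$, this proves Eq.~(\ref{local}). In particular,
\begin{equation}
|1-g^2|\lesssim\eps^2/r_\eps^2,\qquad |g'|\lesssim\eps^2/r_\eps^3+\eps\qquad(r\le1/2).
\label{gb}
\end{equation}

\subsection{The energy at fixed vortex position}

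For $\xi=(a,b)=[p,q]$ in the form domain, define
\[
\|\xi\|_*^2=\int_0^\eps\Big(|\xi'|^2+\frac{|a|^2}{r^2}+\frac{|\xi|^2}{\eps^2}\Big)r\,dr
+\int_\eps^\infty\Big(f^2|(\xi/f)'|^2+\frac{|\xi|^2}{r^2}+\frac{f^2|p|^2}{\eps^2}\Big)r\,dr .
\]
For any such $\xi$ and $\hat\xi=[\hat p,\hat q]$,
\begin{equation}
\|\xi/r_\eps\|+\|\xi\|+\eps^{-1}\|p\|_{r<1/2}\lesssim\|\xi\|_*,\qquad
\av{|p||\hat q|}\lesssim\eps\|\xi\|_*\|\hat\xi\|_* .
\label{norms}
\end{equation}
In the first estimate only the tail of $\|\xi\|$ needs comment. It follows by cutting $\xi$ off to $r\ge2$ and using $\av{f^2|(u/f)'|^2}=\av{u^*h_1u}\ge\eps^{-2}\av{(r^2-1)|u|^2}$.

The second estimate follows from the first on $r<1/2$. On $r>1/2$, we apply Eq.~(\ref{kohn}) to $[t\chi_1|p|,\,t^{-1}\chi_1|\hat q|]$, which gives
\[
(\lambda_K-32)\av{\chi_1^2|p||\hat q|}\lesssim t^2\|\xi\|_*^2+t^{-2}\|\hat\xi\|_*^2 ,
\]
and optimize over $t>0$. The Kohn mode thus spares us an analysis of the boundary layer at $r=1$.

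We measure the displacement of the core by $\ell(\xi)=\int_0^\eps b\,r\,dr$. We claim that there is $c>0$, independent of $\eps$, such that
\begin{equation}
Q(\xi)\ge c\|\xi\|_*^2\qquad\text{whenever }\ell(\xi)=0 .
\label{coer}
\end{equation}
For fixed $M\ge1$, integration by parts gives $Q=Q_M^{\rm in}+Q_M^{\rm out}$, where
\begin{align*}
Q_M^{\rm in}&=\int_0^{M\eps}\Big[|\xi'|^2+\frac{4|a|^2}{r^2}+\frac{(f^2-\rho)|\xi|^2+2f^2|p|^2}{\eps^2}\Big]r\,dr
-\frac{rf'}{f}|\xi|^2\Big|_{r=M\eps},\\
Q_M^{\rm out}&=\int_{M\eps}^\infty\Big[f^2|(\xi/f)'|^2+\frac{|\xi|^2+4\re p^*q}{r^2}+\frac{2f^2|p|^2}{\eps^2}\Big]r\,dr .
\end{align*}
We bound the cross term using $4|p||q|\le|q|^2/2+8|p|^2$ on $r<1/2$, and Eq.~(\ref{norms}) on $r>1/2$. For all $M$ at least some fixed $M_0$, this shows that $Q_M^{\rm out}+C\eps\|\xi\|_*^2$ is at least half of the part of $\|\xi\|_*^2$ coming from $r>M\eps$. The trace inequality in $Q_{M_0}^{\rm in}$ then gives
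\begin{equation}
Q(\xi)\ge c'\|\xi\|_*^2-\frac{C}{\eps^2}\int_0^{M_0\eps}|\xi|^2r\,dr,\qquad c'>0 .
\label{garding}
\end{equation}

Suppose that Eq.~(\ref{coer}) fails. Then there are $\eps_n\to0$ and $\xi_n$ with $\|\xi_n\|_*=1$, $\ell(\xi_n)=0$ and $\limsup Q(\xi_n)\le0$. As functions of $x$, a subsequence converges weakly in $H^1$ on bounded disks to some $\xi_\infty$. By Eq.~(\ref{garding}), $\xi_\infty\ne0$. By Eq.~(\ref{norms}), $\int_1^\infty|\xi_\infty|^2dx/x<\infty$.

By Eq.~(\ref{local}) and lower semicontinuity, the limiting form $Q_M^{\rm in}$ (with $f=S$ and $\rho=\eps=1$) is nonpositive at $\xi_\infty$ for every $M\ge M_0$. The limiting operator annihilates the translation mode $[-S',S/x]$. Writing $\xi_\infty=[-S'X,SY/x]$ and proceeding as in Eq.~(\ref{kohn}), we get
\[
\int_0^M\Big[S'^2|X'|^2+\frac{S^2}{x^2}|Y'|^2+\frac{2SS'}{x^3}|X-Y|^2\Big]x\,dx\le C|\xi_\infty(M)|^2 .
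\]
Here $C$ is independent of $M$, because $xS''/S'$ and $xS'/S$ are bounded. The right-hand side tends to zero along a sequence $M\to\infty$. So $X=Y$ is constant, and $\xi_\infty$ is a multiple of the translation mode. The $b$ component of that mode has a fixed sign, so the constraint forces $\xi_\infty=0$. This contradiction proves Eq.~(\ref{coer}).

\section{Proof of the dispersion relation}
\label{appB}

\subsection{An approximate mode}

For now let $\lambda$ and $\kappa$ be independent parameters with $|\lambda|\lesssim\Lambda$, $|\kappa|\lesssim1$ and $\re\kappa\le0$. Let $B$ be the symmetric bilinear form of $L-\lambda\sigma-\kappa$, without complex conjugation. Continue $\varphi_\kappa$ by the constant $\varphi_\kappa(1)$ for $r>1$. Let $\chi$ be a smooth function of $r/\delta$ that equals one for $r\le\delta$ and vanishes for $r\ge2\delta$. Define
\begin{equation}
\tilde\psi_\kappa=[\tilde p,\tilde q]=\left[-\chi\sqrt\rho\,g',\;f\varphi_\kappa\right].
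\end{equation}
It belongs to the form domain, because $\tilde p+\tilde q=O(r^2|\ln r|)$ at the origin. By Eq.~(\ref{local}), $\ell(\tilde\psi_\kappa)\ne0$. We will prove that
\begin{align}
|B(\tilde\psi_\kappa,\xi)|&\lesssim\delta\Lambda^{1/2}\|\xi\|_*\quad\text{for all }\xi,\label{res}\\
B(\tilde\psi_\kappa,\tilde\psi_\kappa)&=\lambda-\Phi(\kappa)+O(\delta^2).\label{diag}
\end{align}

The function $g$ satisfies $-g''-g'/r-2\nu g'+g/r^2-Wg+\eps^{-2}\rho(g^2-1)g=0$. Differentiating this equation gives
\[
T\equiv-H_p(\sqrt\rho\,g')+\frac{2f}{r^3}
=\sqrt\rho\left[-2\nu'g'-W'g+2\eps^{-2}r(1-g^2)g\right].
\]
By Eq.~(\ref{gb}), $|T|\lesssim1/r_\eps$ on $[0,1/2]$. On that interval the residual $[R_p,R_q]=(L-\lambda\sigma-\kappa)\tilde\psi_\kappa$ is
\begin{align}
R_p&=\chi T+2\chi'(\sqrt\rho\,g')'+(\Delta\chi)\sqrt\rho\,g'+\frac{2f(G-\chi)}{r^3}-\kappa\tilde p-\lambda\tilde q,\label{Rp}\\
R_q&=\sqrt\rho\,g'\left[\lambda\chi-2\left(\varphi_\kappa'+\chi/r^2\right)\right].\label{Rq}
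\end{align}
Equations~(\ref{frob}), (\ref{local}) and (\ref{gb}) give
\begin{equation}
\begin{aligned}
|R_p|&\lesssim(\Lambda+|\ln r|)/r_\eps,&
|R_q|&\lesssim(\Lambda+|\ln r|)\,\eps^2/r_\eps^3&&(r\le\delta),\\
|R_p|&\lesssim\Lambda/r+r^{-3},&
|R_q|&\lesssim\eps(\Lambda+r^{-2})&&(\delta\le r\le1/2).
\end{aligned}
\label{Rb}
\end{equation}
Thus $\eps\|R_p\|_{r<1/2}\lesssim\delta$ and $\|r_\eps R_q\|_{r<1/2}\lesssim\eps\Lambda$. For $r>1/2$ we have $R_p=(2r^{-2}-\lambda)\tilde q$, and $\|[0,\chi_1\tilde q]\|_*\lesssim1$. By Eq.~(\ref{norms}), both $\av{R_pp}$ and $\av{R_q(1-\chi_1)q}$ are therefore $O(\delta)\|\xi\|_*$.

For the remaining term write $\chi_1q=f\phi$. By Eq.~(\ref{pq}), its contribution to $B(\tilde\psi_\kappa,\xi)$ is
\begin{equation}
\av{f^2Z},\qquad Z=\varphi_\kappa'\phi'+(r^{-2}-\kappa)\varphi_\kappa\phi .
\label{Z}
\end{equation}
Define $r_1$ by $\rho(r_1)=\delta$. By Eqs.~(\ref{global}) and (\ref{local}), $f^2\ge\rho/2$ on $[1/4,r_1]$. The Cauchy-Schwarz inequality then gives $|\phi(r_1)|\lesssim\Lambda^{1/2}\|\xi\|_*$. Using Eq.~(\ref{outer}) in the first line below, and Eqs.~(\ref{global}) and (\ref{norms}) in the other two,
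\begin{align*}
\Big|\int_0^{r_1}\rho Z\,r\,dr\Big|&=r_1\delta\,|\varphi_\kappa'(r_1)\phi(r_1)|\lesssim\delta\Lambda^{1/2}\|\xi\|_*,\\
\int_0^{r_1}|f^2-\rho||Z|\,r\,dr&\lesssim\eps(\Lambda/\delta)^{1/2}\|\xi\|_*,\\
\int_{r_1}^\infty f^2|Z|\,r\,dr&\lesssim(\delta^2+\eps\Lambda^{1/2})^{1/2}\|\xi\|_* .
\end{align*}
This proves Eq.~(\ref{res}).

Now take $\xi=\tilde\psi_\kappa$. In this case $Z$ is bounded and $\av{\rho_+Z}=0$, so the term (\ref{Z}) is $O(\eps\Lambda^{1/2})$ by Eq.~(\ref{global}). By Eqs.~(\ref{gb}) and (\ref{Rb}), the other contributions from $r>\delta$ are $O(\eps/\delta)=O(\delta^2)$. By Eqs.~(\ref{Rp}) and (\ref{Rq}), the region $r<\delta$ contributes exactly
\[
\int_0^\delta\rho\left\{(2\nu'-\kappa)\,rg'^2
+gg'\Big[2\lambda G-\frac{2G'}{r}-\frac{2r^2(1-g^2)}{\eps^2}+rW'\Big]\right\}dr .
\]
Up to terms $O(r^2|\ln r|)$, we have here $\rho=G=-\nu'=1$, $rW'=0$ and $G'/r=2d-(2+\kappa)(\ln r+\frac12)$. We insert these values, replace $g$ by $S_\eps$ using Eq.~(\ref{local}), and extend the integral to infinity. The total error is $O(\eps\delta\Lambda)$, and the result is
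\[
\lambda-2d-(2+\kappa)\Big[\Lambda-\frac12+\int_0^\infty(xS'^2-2SS'\ln x)\,dx\Big]
-2\int_0^\infty x^2(1-S^2)SS'\,dx .
\]
Multiplying the core equation by $x^2S'$ and integrating gives
\[
2\int_0^\infty x^2(1-S^2)SS'\,dx=\int_0^\infty(1-S^2)^2x\,dx=1 .
\]
Integration by parts in Eq.~(\ref{c0}) then gives $\int_0^\infty(xS'^2-2SS'\ln x)\,dx=c_0-\frac12$. This proves Eq.~(\ref{diag}).

The same replacements, together with Eq.~(\ref{global}), give
\begin{equation}
\|\tilde\psi_\kappa\|^2=\int_0^\infty S'^2x\,dx+\int_0^1S_\eps^2\rho|G|^2\frac{dr}r+O(\delta^2)
=\Lambda+c_0-\tfrac12+J(\kappa)+O(\delta^2).
\label{mass}
\end{equation}
They also give $N(\tilde\psi_\kappa)=-2\re\int\chi\rho\,gg'G\,dr=-1+O(\delta^2)$. By Eq.~(\ref{norms}), it follows that
\begin{equation}
N(\tilde\psi_\kappa+\xi)=-1+O\left(\delta^2+\eps\Lambda^{1/2}\|\xi\|_*+\eps\|\xi\|_*^2\right).
\label{Nest}
\end{equation}

\subsection{The exact mode}

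Let $(\lambda,\psi)$ be the mode of Theorem~2. Since $Q(\psi)<0$, Eq.~(\ref{coer}) shows that $\ell(\psi)\ne0$.

We first bound $\lambda$ and $\kappa=i\gamma\lambda$. Normalize $\psi=\tilde\psi_0+\xi$ with $\ell(\xi)=0$. Equations~(\ref{res}) and (\ref{diag}) with both parameters set to zero, together with Eq.~(\ref{coer}), give
\[
0>Q(\psi)\ge-\Phi(0)-o(1)+\tfrac c2\|\xi\|_*^2 .
\]
Hence $|Q(\psi)|+\|\xi\|_*^2\lesssim\Lambda$, and $N(\psi)=-1+o(1)$ by Eq.~(\ref{Nest}). On the disk $r<1/\Lambda$, the squared $L^2$ norm of $\tilde\psi_0$ is $\Lambda-\ln\Lambda+O(1)$, while that of $\xi$ is $O(1/\Lambda)$ by Eq.~(\ref{norms}). Therefore $w\lesssim\Lambda$ and $s\gtrsim\Lambda$. Equation~(\ref{ws}) now yields, for every $\gamma\ge0$,
\[
|\lambda|\le w\lesssim\Lambda,\qquad |\kappa|\le w/s\lesssim1,\qquad \re\kappa=-\gamma\im\lambda\le0 .
\]

We may thus use the true values of $\lambda$ and $\kappa$ in $B$, so that $B(\psi,\cdot)=0$. Renormalize $\psi=\tilde\psi_\kappa+\xi$, again with $\ell(\xi)=0$. By Eqs.~(\ref{norms}) and (\ref{coer}),
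\[
\re B(\xi,\xi^*)=Q(\xi)-(\re\lambda)N(\xi)-(\re\kappa)\|\xi\|^2\ge(c-C\eps\Lambda)\|\xi\|_*^2 .
\]
Since $B(\xi,\xi^*)=-B(\tilde\psi_\kappa,\xi^*)$, Eq.~(\ref{res}) gives $\|\xi\|_*\lesssim\delta\Lambda^{1/2}$. A second use of Eq.~(\ref{res}) gives
\[
B(\tilde\psi_\kappa,\tilde\psi_\kappa)=-B(\tilde\psi_\kappa,\xi)=O(\delta^2\Lambda).
\]
With Eq.~(\ref{diag}), this is Eq.~(\ref{disp}).

Finally, $\|\psi\|^2=\|\tilde\psi_\kappa\|^2+O(\delta\Lambda)$ by Eq.~(\ref{norms}), and $N(\psi)=-1+O(\delta^2)$ by Eq.~(\ref{Nest}). With Eq.~(\ref{mass}), these give Eq.~(\ref{sres}) and complete the proof of Theorem~2.

\end{document}
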